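# Hardy spaces on quotients of products of stratified groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Li, Liang, Wang and Wu characterized by atoms the "twisted" Hardy space $H^1$ attached to one quotient map $\mathbb R^{3m}\to\mathbb R^{2m}$. We prove atomic, square function and maximal function characterizations of $H^p$, for all $0<p\le1$, on every simply connected quotient of a product of stratified groups. In the twisted model we find the exact amount of cancellation that atoms need. We also show that $H^1$ of a quotient is the image of product $H^1$, and that twisted $H^p$ is the intersection of two classical bi-parameter Hardy spaces.

## 1. Introduction

### 1.1. Previous results

Nagel, Ricci and Stein [NRS] observed that the class of product singular integrals is not closed under passage to a quotient group. Fu, Li, Liang, Wang and Wu [FLLWW] studied the *twisted model*
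$$\pi:\mathbb R^{3m}\to\mathbb R^{2m},\qquad \pi(x_1,x_2,x_3)=(x_1+x_3,\,x_2+x_3).$$
Their main theorem identifies the area-function space $H^1$ with a space built from five types of atoms. They leave duality and homogeneous groups to later work. The best other results known to me are the following.

- In the twisted model with $p=1$, Li, Liang, Wen and Wu [LLWW] added the nontangential maximal characterization.
- For $0<p\le 1$, Calzi [Ca], building on [FGWW], proved the equivalence of the Poisson maximal, area and $g$-functions for lines in general position in $\mathbb R^d$. This covers the twisted model with $m=1$. Atoms are not treated there.
- Wang and Wu [WW] obtained an atomic decomposition for $p=1$ on a quotient of three Heisenberg groups.
- Flag Hardy spaces are treated in [HL, Wu, HLS, HLLW], and a full $H^1$ theory on the Heisenberg group is in [CCLLO]. For products themselves see [GS, CF, Mer, CFLY].

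Each of these works treats a particular quotient or family of quotients. We treat them all by one argument.

### 1.2. Setting

For $1\le j\le n$ let $G_j$ be a stratified Lie group, possibly Euclidean. It has dilations $\delta_t$, homogeneous dimension $Q_j$, left-invariant horizontal gradient $\nabla_j$, sub-Laplacian $L_j\ge0$, and Carnot–Carathéodory norm $|\cdot|$. Put $Q=(Q_1,\dots,Q_n)$ and $|Q|=\sum Q_j$. Let
$$\pi:G=G_1\times\dots\times G_n\to X$$
be a continuous homomorphism onto a simply connected nilpotent Lie group, nontrivial on each factor. The group $X$ need not have dilations. We write $xg$ for $x\pi(g)$ and $|E|$ for Haar measure. In this way $\nabla_j$ and $L_j$ act on $X$.

For $t\in\mathbb R_+^n$ and $k\in\mathbb Z^n$, let $B(t)=\{g:|g_j|<t_j\text{ for all }j\}$ and $B_k=B(2^k)$. The sets $xB_k\subset X$ are called *tubes*. For $\eta$ in the Schwartz class $\mathscr S(G)$ put
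$$f*\eta(x)=\int_G f(xg^{-1})\eta(g)\,dg .$$
Our distributions lie in $\mathcal E=\bigcup_N\Lambda^NL^2(X)$, where $\Lambda=\prod_j(1+L_j)$. This space contains $L^1(X)$ (see §2). On $\mathbb R^d$ it is the union of the $L^2$-Sobolev spaces. Convergence in $\mathcal E$ means convergence in some $\Lambda^NL^2$.

A *tensor* is a function $\varphi=\varphi^1\otimes\dots\otimes\varphi^n$ with Schwartz factors, possibly vector-valued. Its $L^1$-normalized dilate is $\varphi_t$. With $\frac{dt}t=\prod\frac{dt_j}{t_j}$, define
$$\mathcal G_\varphi f=\Big(\int|f*\varphi_t|^2\frac{dt}t\Big)^{1/2},\qquad S_\varphi f(x)=\Big(\int\operatorname*{avg}_{g\in B(t)}|f*\varphi_t(xg)|^2\frac{dt}t\Big)^{1/2},$$
$$\mathcal N^+_\varphi f=\sup_t|f*\varphi_t|,\qquad \mathcal N_\varphi f(x)=\sup_t\sup_{g\in B(t)}|f*\varphi_t(xg)|.$$
In the twisted model, $S_\varphi$ is exactly the area function of [FLLWW].

Lower bounds need a nondegeneracy condition, which is tacit in [FLLWW]. For even $\mu\in\mathscr S(\mathbb R)$, let $\kappa[\mu]$ be the kernel of $\mu(\sqrt{L_j})$ on $G_j$. Say that $\varphi^j$ *divides* $\zeta$ if $\zeta$ is a finite sum of terms $\psi_s*\eta$, where $\psi$ is a component of $\varphi^j$, $\eta$ is Schwartz and $s\in2^{\mathbb Q}$. A tensor is

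- a *Littlewood–Paley kernel* if each factor has mean zero and divides $\kappa[\mu]$ for all even $\mu\in C_c^\infty(\mathbb R\setminus\{0\})$;
- an *averaging kernel* if each factor divides $\kappa[\mu]$ for all even $\mu\in C_c^\infty(\mathbb R)$.

On a Euclidean factor, a partition of unity gives the first divisibility condition whenever $\widehat{\varphi^j}$ vanishes identically on no ray. The second holds whenever $\int\varphi^j\neq0$.

In general, the tensor $h$ of heat kernels $h^j=\kappa[e^{-\tau^2}]$ is an averaging kernel, and $\bigotimes L_jh^j$ is a Littlewood–Paley kernel. By (2.1) below, so is $\nabla h:=\bigotimes\nabla_jh^j$.

**Atoms.** Let $0<p\le1$ and let $M=(M_1,\dots,M_n)$ be positive integers. Write $L^M=\prod L_j^{M_j}$. For $A\subset\{1,\dots,n\}$ put
$$D_k^A=\prod_{j\in A}2^{-2M_jk_j}\prod_{j\notin A}L_j^{M_j}.$$
A *$(p,M)$-atom* on an open set $\Omega\subset X$ of finite measure is a finite sum $a=\sum_kL^Mb_k$, with all $D_k^Ab_k\in L^2$, such that:

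1. $\operatorname{supp}b_k$ is covered by tubes $yB_k$ contained in $\Omega$;
2. for every $A$, the functions $a^A_\rho=\sum_{k|_A=\rho}D_k^Ab_k$, $\rho\in\mathbb Z^A$, satisfy $\sum_\rho\|a_\rho^A\|_2^2\le|\Omega|^{1-2/p}$.

For $A=\emptyset$ the second condition says $\|a\|_2\le|\Omega|^{1/2-1/p}$. Let $\|f\|_{\rm at}$ be the infimum of $(\sum|c_i|^p)^{1/p}$ over all expansions $f=\sum c_ia_i$ into atoms that converge in $\mathcal E$.

### 1.3. Results

**Theorem A.** *Let $0<p\le1$ and*
$$2M_j>Q_j(1/p-1)\qquad(1\le j\le n).\tag{1.1}$$
*Let $\varphi$ be a Littlewood–Paley kernel and $\phi$ an averaging kernel. For all $f\in\mathcal E$,*
$$\|\mathcal G_\varphi f\|_p\approx\|S_\varphi f\|_p\approx\|\mathcal N_\phi^+f\|_p\approx\|\mathcal N_\phi f\|_p\approx\|f\|_{\rm at}.$$
*The constants do not depend on $X$ or $\pi$.*

We call the resulting space $H^p(X)$. It is complete, and $H^1(X)\subset L^1(X)$.

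**Theorem B.** *In the twisted model, let $0<p\le1$. If $2M_j>m(1/p-1)$ for $j=1,2,3$, then Theorem A also holds with the five types of atoms of [FLLWW], normalized for $L^p$ as in §7. If one of these inequalities fails, some function is an atom in both senses but does not belong to $H^p$.*

Let $\pi_*$ denote integration over the fibres of $\pi$. Let $H^p(G)$ be the product Hardy space, that is, the case $\pi=\mathrm{id}$.

**Theorem C.**

(a) *$H^1(X)=\pi_*H^1(G)$, and $\|f\|_{H^1(X)}\approx\inf\{\|F\|_{H^1(G)}:\pi_*F=f\}$.*

(b) *For $0<p\le1$ and $\eta\in\mathscr S(G)$, the norm of $f\mapsto f*\eta$ on $H^p(X)$ is at most $C$ times its norm on $H^p(G)$. Here $C$ is independent of $\eta$ and $\pi$.*

Finally, let $V_1,\dots,V_n$ be nonzero subspaces spanning $\mathbb R^d$, and let $\pi:\prod V_j\to\mathbb R^d$ be addition. Each spanning subfamily $J$ has its own Hardy space $H^p_J$. Call such a $J$ *irredundant* if it can be ordered so that no member lies in the sum of its predecessors. For lines, the irredundant families are the bases, and the $H^p_J$ are classical product spaces.

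**Theorem D.** *For $0<p\le1$ we have $H^p=\bigcap_{J\text{ irredundant}}H^p_J$, with equivalent quasi-norms. In the twisted model,*
$$H^p=H^p_{\{1,2\}}\cap H^p_{\{1,3\}}.$$

The last two spaces are the bi-parameter space $H^p(\mathbb R^m\times\mathbb R^m)$ in two coordinate systems. So the classical duality and Riesz transform theorems (see [CF, GS, CFLY]) give two consequences for twisted $H^1$.

- By Hahn–Banach, its bounded functionals are exactly the sums of elements of the two product BMO spaces.
- With $\mathcal R_j=\nabla_jL_j^{-1/2}$, it consists of the $f\in L^1$ for which $\mathcal R_1f$, $\mathcal R_2f$, $\mathcal R_3f$, $\mathcal R_1\mathcal R_2f$ and $\mathcal R_1\mathcal R_3f$ are integrable.

**What is new.** The main theorem of [FLLWW] is the case $p=1$ of the equivalence between atoms and $S_\varphi$ in Theorem B. The estimates there take $M_j$ of order $m$, while here $M=(1,1,1)$ suffices when $p=1$.

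To my knowledge, the atomic theory for $p<1$, the sharp threshold, and Theorems C and D are new already in the twisted model. Theorem A further covers arbitrary families of subspaces and noncommutative quotients with any number of factors. These include the quotients of products of Heisenberg groups in [NRS].

**Methods.** Section 3 needs no covering lemma and no dyadic structure on $X$, which is what permits this generality. Cutting kernels into compactly supported pieces to avoid Journé's lemma goes back to [MPTT]. Section 4 adapts Peetre's maximal function argument in Rychkov's form [Ry]. Section 5 is a heat-equation version of Merryfield's lemma [Mer]. Section 6 follows the tent space method [CF, CMS], with atoms of the form $L^Mb$ as in [HLMMY, CCLLO]. Section 9 is a Hardy space counterpart of the splitting into flag kernels in [NRS].

## 2. Standard tools

**Functional calculus.** The kernel $\kappa[\mu]$ is Schwartz [Hu] and has integral $\mu(0)$. If $\widehat\mu$ is supported in $[-\frac12,\frac12]$, then $\kappa[\mu]$ is supported in $\{|g|\le\frac12\}$ by finite propagation speed [Mel]. By transference [CW], $\mu(t\sqrt{L_j})f=f*\kappa[\mu]_t$ also holds on $X$, with convolution over $G_j$ only. Operators from different factors commute.

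If $Y$ is a left-invariant vector field and $\widetilde Y$ is its right-invariant counterpart, then
$$Y(f*\eta)=f*Y\eta,\qquad (Yf)*\eta=f*\widetilde Y\eta.\tag{2.1}$$
A null vector of $L_j$ in $L^2(X)$ is invariant under the unbounded group $\pi(G_j)$, so it is zero.

Fix an even smooth $\omega\ge0$, supported in $\frac12\le|\tau|\le2$, with $\sum_{l\in\mathbb Z}\omega(2^l\tau)=1$ for $\tau\ne0$. For each $t$ the spectral theorem gives
$$f=\sum_{l\in\mathbb Z^n}\prod_j\omega(2^{l_j}t_j\sqrt{L_j})f\quad\text{unconditionally in }\mathcal E.\tag{2.2}$$

**$L^q$ inequalities.** Let $\mathcal Mf(x)=\sup_t\operatorname{avg}_{g\in B(t)}|f(xg)|$. Let $\mathcal M_j$ be the analogous operator for $G_j$, so that $\mathcal M\le\mathcal M_1\cdots\mathcal M_n$. For $1<q<\infty$ we use two facts.

**(F1)** $\mathcal M_j$ is bounded on $L^q(X;L^s)$ for $1<s\le\infty$.

**(F2)** Let $\eta$ be smooth, of mean zero and supported in the unit ball of $G_j$. Let $\sigma$ be a probability measure on that ball, and $\mathcal H$ a Hilbert space. Then $f\mapsto f*\eta_t(x\delta_tz)$ maps $L^q(X;\mathcal H)$ to $L^q(X;L^2(\frac{dt}t\,d\sigma(z);\mathcal H))$ with norm $\lesssim\|\eta\|_{C^1}$.

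On $G_j$ these are the Fefferman–Stein and Littlewood–Paley inequalities. They pass to $X$, with the same constants, by Calderón's transference argument. Namely, truncate the scales, apply the inequality to $g\mapsto f(xg)1_{|g|<R}$, integrate in $x$, and let $R\to\infty$.

**Crude bounds.** In this paragraph constants may depend on $\pi$. Put $\langle t\rangle=\prod_j\max(1,1/t_j)$. The function $\pi_*1_{B_0}$ is bounded. Dominating $|\eta_t|$ by a superposition of translates of $1_{B_0}$ therefore gives $\|\pi_*\eta_t\|_\infty\lesssim\langle t\rangle^{|Q|}$ for Schwartz $\eta$. It also follows that $|\pi B(t)|\gtrsim\langle t\rangle^{-|Q|}$.

By (2.1), for $f\in\mathcal E$ the function $f*\eta_t$ is smooth and in $L^2$, and
$$\|f*\eta_t\|_\infty\le C_{f,\eta}\langle t\rangle^{N_f}.\tag{2.3}$$
In the same way, convergence in $\mathcal E$ implies uniform convergence of $f*\eta_t$ for each $t$.

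We also have $\|f*h_t\|_2\lesssim\langle t\rangle^{|Q|}\|f\|_1$. Interpolating between $L^p$ and $L^\infty$ gives $\|f*h_t\|_2\lesssim\langle t\rangle^{|Q|/p}\|\mathcal N_hf\|_p$. Since $\Lambda^{-N}f=c\int (f*h_t)\prod_j t_j^{2N}e^{-t_j^2}\frac{dt}t$, we obtain
$$\|\Lambda^{-N}f\|_2\lesssim\min(\|f\|_1,\|\mathcal N_hf\|_p)\qquad\text{if }2N>|Q|/p.\tag{2.4}$$

## 3. Estimates for atoms

**Proposition 1.** *Assume (1.1). Let $T$ be one of the four functionals, formed with any tensor $\varphi$. For $\mathcal G_\varphi$ and $S_\varphi$, assume that the factors have mean zero. Then $\|Ta\|_p\lesssim1$ for every $(p,M)$-atom $a$.*

*Proof.* **Step 1: reduction to compact support.** For any $N$, each factor can be written as $\varphi^j=\sum_{l\ge0}2^{-lN}(\varphi^{j,l})_{2^l}$. Here the $\varphi^{j,l}$ are supported in the unit ball, are bounded in $C^\infty$, and have mean zero if $\varphi^j$ does. To see this, cut off $\varphi^j$ smoothly at radius $2^l$, restore its integral with a bump at that scale, and telescope.

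Replacing $\varphi^{j,l}$ by $(\varphi^{j,l})_{2^l}$ increases $T$ by a factor at most $2^{lQ_j/2}$. So we may assume that $\varphi$ is supported in $B_0$.

Put $Uf(x;t,z)=f*\varphi_t(x\delta_tz)$ for $z\in B_0$. This factors as $U=U_1\cdots U_n$. We have $Tf(x)\le\|Uf(x)\|_*$, where $\|\cdot\|_*$ is either the supremum in $(t,z)$ or the norm of $L^2(\frac{dt}t\,d\sigma)$. The measure $\sigma$ is the point mass at the identity or normalized Haar measure on $B_0$.

Let $\chi_0=1_{(0,1]}$ and $\chi_i=1_{(2^{i-1},2^i]}$ for $i\ge1$. Then $Ua=\sum_{\nu\in\mathbb N_0^n}F_\nu$, where
$$F_\nu=\sum_k\prod_{j=1}^n\chi_{\nu_j}(2^{-k_j}t_j)\;U(L^Mb_k).$$
By (1.1), we can fix $q\in(1,2)$ with $2M_j>Q_j(q/p-1)$ for all $j$.

**Step 2: the support of $F_\nu$.** Suppose $F_\nu(x)\ne0$. By condition 1, there are $k$ and $g_0\in G$ with $g_0B_k\subset B_{k+\nu+2}$ and $xg_0B_k\subset\Omega$. Hence $\mathcal M1_\Omega(x)\gtrsim2^{-Q\cdot\nu}$, and (F1) gives
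$$|\{x:F_\nu(x)\ne0\}|\lesssim2^{qQ\cdot\nu}|\Omega|.\tag{3.1}$$

**Step 3: the size of $F_\nu$.** For a set $A$ and positive integers $l=(l_j)_{j\in A}$, put
$$Z_{A,l}=\sum_k\prod_{j\in A}\chi_{l_j}(2^{-k_j}t_j)\;U(L^Mb_k).$$
Given $t$, there is a unique $\rho\in\mathbb Z^A$ with $2^{l_j-1}<2^{-\rho_j}t_j\le2^{l_j}$ for all $j\in A$. For this $\rho$,
$$Z_{A,l}=U\prod_{j\in A}(2^{2\rho_j}L_j)^{M_j}a_\rho^A.$$
Move these powers of $L_j$ onto the kernel by (2.1). This gives
$$|Z_{A,l}|\lesssim2^{-2M\cdot l}\Big(\prod_{j\in A}\mathcal M_j\Big)\Big(\prod_{j\notin A}U_j\,a_\rho^A\Big).$$
Each $\rho$ corresponds to a set of $(t_j,z_j)_{j\in A}$ of measure $(\log2)^{|A|}$.

For the $L^2$ norm, apply (F1) for $j\in A$ and then (F2) for $j\notin A$. For the supremum norm, use $|U_ju|\lesssim\mathcal M_ju$ and (F1). In both cases
$$\big\|\,\|Z_{A,l}\|_*\big\|_q\lesssim2^{-2M\cdot l}\Big\|\Big(\sum_\rho|a_\rho^A|^2\Big)^{1/2}\Big\|_q\le2^{-2M\cdot l}|\Omega|^{1/q-1/p}.$$
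The last step is Hölder's inequality on $\Omega$ together with condition 2.

Now substitute $\chi_0=1-\sum_{i\ge1}\chi_i$ in $F_\nu$. We get $F_\nu=\sum\pm Z_{A,l}$, summed over $A\supset\{j:\nu_j>0\}$ and over those $l$ that agree with $\nu$ on this subset. The remaining sums are geometric, so
$$\big\|\,\|F_\nu\|_*\big\|_q\lesssim2^{-2M\cdot\nu}|\Omega|^{1/q-1/p}.$$

**Step 4: summation.** By (3.1) and Hölder's inequality,
$$\big\|\,\|F_\nu\|_*\big\|_p\lesssim2^{(q/p-1)Q\cdot\nu-2M\cdot\nu}\le2^{-\delta|\nu|}\tag{3.2}$$
for some $\delta>0$. Summing the $p$-th powers finishes the proof. ∎

## 4. A Peetre inequality

Fix $0<r<p$ and $\lambda>|Q|/r$. Put
$$w_t(g)=\prod_j\Big(1+\frac{|g_j|}{t_j}\Big)^{\lambda},\qquad\zeta_t^*f(x)=\sup_{g\in G}\frac{|f*\zeta_t(xg)|}{w_t(g)},\qquad e_N(s)=\prod_j\min(s_j^N,s_j^{-1}).$$
Products of vectors in $\mathbb R_+^n$ are taken coordinatewise. Note that $e_N(s)e_N(s')\le e_N(ss')$.

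**Lemma 2.** *Let $\varphi$ be a Littlewood–Paley kernel and $\zeta$ a tensor with mean-zero factors. Alternatively, let $\varphi$ be an averaging kernel and $\zeta$ any tensor. Let $f\in\mathcal E$, and let $v_t(x)$ be either $|f*\varphi_t(x)|$ or $(\operatorname{avg}_{g\in B(t)}|f*\varphi_t(xg)|^2)^{1/2}$. Then*
$$(\zeta_t^*f)^r\lesssim\sum_{s\in\Gamma}e_1(s)^r\,\mathcal M(v_{st}^r).$$
*Here $\Gamma=(2^{\mathbb Z/d_0})^n$ for an integer $d_0$ depending on $\varphi$. The constant is uniform when the factors of $\zeta$ range over bounded subsets of $\mathscr S$.*

*Proof.* First work on one factor. Choose an even $\widetilde\omega\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $1$ on $\operatorname{supp}\omega$. Then
$$\kappa[\omega]_{2^l}*\zeta^j=\big(\kappa[\widetilde\omega]*\kappa[\omega]*\zeta^j_{2^{-l}}\big)_{2^l}.$$
As $l\to-\infty$, every Schwartz seminorm of $\kappa[\omega]*\zeta^j_{2^{-l}}$ is $O(2^{lN})$ for all $N$. Indeed, $\kappa[\omega]$ is an arbitrarily high power of $L_j$ applied to a Schwartz function, and (2.1) moves that power onto $\zeta^j_{2^{-l}}$.

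As $l\to+\infty$, the seminorms are $O(2^{-l})$ if $\zeta^j$ has mean zero. In the averaging case we instead merge all terms $l\ge0$ into a single compactly supported multiplier.

Insert this in (2.2) and use divisibility. Summing over components where necessary, we obtain
$$f*\zeta_t=\sum_{s\in\Gamma}(f*\varphi_{st})*\eta^s_{st},$$
where every Schwartz seminorm of $\eta^s$ is $O(e_N(s))$ for all $N$.

Fix $x$, and write $P(t)=\varphi_t^*f(x)$ and $K(t)=\mathcal M(v_t^r)(x)$. We have
$$w_{st}(y)\le w_{st}(y^{-1}g)\,w_t(g)\prod_j\max(1,s_j^{-\lambda}).$$
Hence, for every $N\ge1$,
$$\zeta_t^*f(x)\le C_N\sum_s\frac{e_N(s)}{|B(st)|}\int_G\frac{|f*\varphi_{st}(xy)|}{w_{st}(y)}\,dy\le C_N'\sum_se_N(s)P(st)^{1-r}K(st).\tag{4.1}$$
In the second step, we bounded the $(1-r)$-th power of the integrand by its supremum and used $\lambda r>|Q|$. For the second choice of $v$, we also replaced $y$ by $yg$, averaged over $g\in B(st)$, and used Hölder's inequality.

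Put
$$V_N(t)=\sup_{s\in\Gamma}e_N(s)P(st),\qquad\Sigma_N(t)=\sum_{s\in\Gamma}e_N(s)^rK(st).$$
Taking $\zeta=\varphi$ in (4.1) gives $V_N\le C_NV_N^{1-r}\Sigma_N$. Thus
$$V_N(t)<\infty\quad\Longrightarrow\quad V_N(t)^r\le C_N\Sigma_N(t).\tag{4.2}$$
By (2.3), $V_N$ is finite everywhere for some $N$ depending on $f$. Hence $P^r\le C_f\Sigma_1$ at all scales, and so $V_1^r\le C_f\Sigma_1$.

Therefore $V_1(t)$ is finite whenever $\Sigma_1(t)$ is. Now (4.2) with $N=1$ gives $V_1^r\le C_1\Sigma_1$, with a constant independent of $f$. Finally, (4.1) gives $\zeta_t^*f(x)\lesssim V_1^{1-r}\Sigma_1\lesssim\Sigma_1^{1/r}$. ∎

**Corollary 3.** *Let $\varphi,\phi$ be as in Theorem A, and let $\Theta$ be a tensor with mean-zero factors. Then*
$$\|\mathcal N_hf\|_p\lesssim\|\mathcal N_\phi^+f\|_p,\qquad\Big\|\Big(\sum_k(\Theta^*_{2^k}f)^2\Big)^{1/2}\Big\|_p\lesssim\min(\|\mathcal G_\varphi f\|_p,\|S_\varphi f\|_p).$$

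*Proof.* Lemma 2 gives $(\mathcal N_hf)^r\lesssim\mathcal M((\mathcal N_\phi^+f)^r)$, which proves the first bound.

For $t\in2^k[1,2]^n$ we have $\Theta_{2^k}=\zeta_t$, with $\zeta$ in a bounded family. Lemma 2 and Minkowski's inequality give
$$\Big(\sum_k(\Theta_{2^k}^*f)^2\Big)^{r/2}\lesssim\|\mathcal M(v_t^r)\|_{L^{2/r}(dt/t)}.$$
Now apply (F1) on $L^{p/r}(X;L^{2/r})$. ∎

## 5. The maximal function controls a square function

**Lemma 4.** *Fix a factor $G_j$. Let $\gamma$ be real, smooth, even and compactly supported in its open unit ball, with $\int\gamma=1$. There is a real, vector-valued, smooth $\theta$ of mean zero, supported in $\operatorname{supp}\gamma$, with the following property. For $f\in L^2(X)$, real $\chi\in L^\infty(X)$ and $u_t=e^{-t^2L_j}f$,*
$$\int_0^\infty\!\!\int_X|t\nabla_ju_t|^2|\chi*\gamma_t|^2\,dx\frac{dt}t\lesssim\int_X|f|^2\chi^2+\int_0^\infty\!\!\int_X|u_t|^2|\chi*\theta_t|^2\,dx\frac{dt}t.$$

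*Proof.* Use exponential coordinates $x_i$ with weights $d_i$. Then
$$\gamma':=t\partial_t\gamma_t\big|_{t=1}=-\sum d_i\,\partial_i(x_i\gamma).$$
Write $\partial_i=\sum_l P_{il}Z_l$ in a left-invariant basis $(Z_l)$. Transposing gives $\partial_i\psi=\sum_lZ_l(P_{il}\psi)$. Each $Z_l$ is a linear combination of the horizontal fields $Y_i$ and their iterated commutators. Hence $\gamma'=\sum Y_i\rho_i$, with $\rho_i$ smooth and supported in $\operatorname{supp}\gamma$.

If $x_i$ is the coordinate dual to $Y_i$, then $\int\rho_i=-\int x_i\gamma'=0$, because $\gamma'$ is even. Take $\theta=(\nabla_j\gamma,\rho)$.

Put $c=\chi*\gamma_t$ and $I(t)=\int|u|^2c^2$. We have $t\partial_tu=-2t^2L_ju$ and $t\partial_tc=\sum tY_i(\chi*(\rho_i)_t)$. All $G_j$-derivatives of $u$ are in $L^2$, and those of $c$ and $\chi*\rho_t$ are bounded. Integration by parts gives
$$tI'(t)=-4\int|t\nabla_ju|^2c^2-8\operatorname{Re}\int\bar uc\;t\nabla_ju\cdot t\nabla_jc-2\int t\nabla_j(|u|^2c)\cdot(\chi*\rho_t).$$
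Since $t\nabla_jc=\chi*(\nabla_j\gamma)_t$, the Cauchy–Schwarz inequality gives
$$\int|t\nabla_ju|^2c^2\le-tI'(t)+C\int|u|^2|\chi*\theta_t|^2.$$
Integrate against $dt/t$, using $I\ge0$ and $I(0+)=\int|f|^2\chi^2$. ∎

**Proposition 5.** *For $f\in\mathcal E$ we have $\|\mathcal G_{\nabla h}f\|_p\lesssim\|\mathcal N_hf\|_p$.*

*Proof.* We have $\mathcal N_h(f*h_s)\le\mathcal N_hf$, and $f*h_s\to f$ in $\mathcal E$ as $s\to0$. By Fatou's lemma we may assume $f\in L^2$.

Let $E=\{\mathcal N_hf\le\alpha\}$ and $\chi=1_E$. Apply Lemma 4 in each factor in turn, componentwise and with the other scales frozen. This is allowed because different factors commute. With $\gamma=\bigotimes_j\gamma^j$ and $\theta^A=\bigotimes_{j\in A}\theta^j$, we obtain
$$\iint|f*(\nabla h)_t|^2|\chi*\gamma_t|^2\,dx\frac{dt}t\lesssim\sum_A\int_{\mathbb R_+^A}\!\int_X\big|e^{-\sum_{j\in A}t_j^2L_j}f\big|^2\,|\chi*\theta_t^A|^2\,dx\frac{dt}t.$$
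The term $A=\emptyset$ is at most $\int_E(\mathcal N_hf)^2$.

Let $A\ne\emptyset$ and suppose $\chi*\theta_t^A(x)\neq0$. Then $x=yg$ with $y\in E$, where $|g_j|<t_j$ for $j\in A$ and $g_j$ is the identity otherwise. So $|f*h_t(x)|\le\alpha$ for every choice of the remaining scales. Letting these tend to zero gives $|e^{-\sum_{j\in A}t_j^2L_j}f(x)|\le\alpha$ for almost every such $x$.

Moreover $\chi*\theta_t^A=-1_{E^c}*\theta_t^A$. By (F2), the term for $A$ is $\lesssim\alpha^2|E^c|$.

If $c_0$ is small, then $\chi*\gamma_t\ge\frac12$ for all $t$ outside the set $\{\mathcal M1_{E^c}>c_0\}$. That set has measure $\lesssim|E^c|$. Chebyshev's inequality now gives
$$|\{\mathcal G_{\nabla h}f>\alpha\}|\lesssim|\{\mathcal N_hf>\alpha\}|+\alpha^{-2}\int_{\{\mathcal N_hf\le\alpha\}}(\mathcal N_hf)^2.$$
Multiply by $\alpha^{p-1}$ and integrate in $\alpha$. ∎

## 6. Atomic decomposition and proof of Theorem A

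Let $\beta(\tau)=\tau^2\int\cos(s\tau)\beta_0(s)\,ds$, where $\beta_0\ge0$ is a nonzero smooth bump supported in $[-\frac12,\frac12]$. Then $\beta>0$ on $\operatorname{supp}\omega$. Define
$$\beta_k=\prod_j\beta(2^{k_j}\sqrt{L_j}),\qquad\Psi_k=2^{2M\cdot k}L^M\beta_k,\qquad\Theta=\bigotimes_j\kappa\Big[\frac{\omega}{\tau^{2M_j}\beta}\Big].$$
The kernel of $\beta_k$ is supported in $\overline{B_{k-1}}$. By (2.2), $f=\sum_k\Psi_k(f*\Theta_{2^k})$ in $\mathcal E$.

Since $\beta(0)=0$, the spectral theorem and duality give, for every multi-index $0\le\ell\le M$,
$$\Big\|\sum_k2^{2\ell\cdot k}L^\ell\beta_kv_k\Big\|_2^2\lesssim\sum_k\|v_k\|_2^2.\tag{6.1}$$
For a sequence $u=(u_k)$ put
$$\mathcal Au(x)=\Big(\sum_k\operatorname*{avg}_{g\in B_k}|u_k(xg)|^2\Big)^{1/2}.$$

**Proposition 6.** *Assume (1.1).*

(a) *If $u$ is a finite sequence in $L^2$, then $\|\sum_k\Psi_ku_k\|_{\rm at}\lesssim\|\mathcal Au\|_p$.*

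(b) *If $f\in\mathcal E$ and $u_k=f*\Theta_{2^k}$, then $\|f\|_{\rm at}\lesssim\|\mathcal Au\|_p$.*

*Proof.* (a) For $F\subset X$ write $d_F(x,k)=\operatorname{avg}_{g\in B_k}1_F(xg)$. Fubini's theorem gives
$$\int_F(\mathcal Au)^2=\sum_k\int|u_k(x)|^2d_F(x,k)\,dx.\tag{6.2}$$
For $i\in\mathbb Z$ and a small constant $c_0$, put
$$O_i=\{\mathcal Au>2^i\},\qquad\Omega_i=\{\mathcal M1_{O_i}>c_0\},\qquad E_{i,k}=\{x:d_{O_i}(x,k)>\tfrac12\ge d_{O_{i+1}}(x,k)\}.$$
The set $\Omega_i$ is open and $|\Omega_i|\lesssim|O_i|$. If $c_0\le2^{-|Q|-1}$, then $xB_k\subset\Omega_i$ for all $x\in E_{i,k}$.

For fixed $k$ the sets $E_{i,k}$ are disjoint. They cover $\{u_k\ne0\}$ up to a null set, by (6.2) with $F=\{\mathcal Au=0\}$. Put $u_k^i=u_k1_{E_{i,k}}$. Applying (6.2) with $F=\Omega_i\setminus O_{i+1}$ gives
$$\sum_k\|u_k^i\|_2^2\le2\cdot4^{i+1}|\Omega_i|.\tag{6.3}$$

Let $c_i=C2^i|\Omega_i|^{1/p}$, and omit the indices with $c_i=0$. Put $b_k=c_i^{-1}2^{2M\cdot k}\beta_ku_k^i$. Its support lies in $E_{i,k}B_k$, which gives condition 1. For large $C$, condition 2 follows from (6.1) and (6.3).

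So $a_i=c_i^{-1}\sum_k\Psi_ku_k^i$ is an atom on $\Omega_i$. Finally, $\sum_k\Psi_ku_k=\sum c_ia_i$ in $L^2$, and
$$\sum_i c_i^p\lesssim\sum_i2^{ip}|O_i|\lesssim\|\mathcal Au\|_p^p.$$

(b) Assume $\mathcal Au\in L^p$. By dominated convergence, we can split $\mathbb Z^n$ into finite sets so that the corresponding pieces of $u$ satisfy
$$\|\mathcal Au^{(\nu)}\|_p\le2^{-\nu}\|\mathcal Au\|_p\qquad(\nu=0,1,\dots).\tag{6.4}$$
Apply (a) to each piece. By Proposition 1 and (2.4), the resulting double series converges absolutely in some $\Lambda^NL^2$. Its sum is $f$. ∎

**Proof of Theorem A.** If $f=\sum c_ia_i$ in $\mathcal E$, then $Tf\le\sum|c_i|Ta_i$ for each of the four functionals. So Proposition 1 bounds all four norms by $C\|f\|_{\rm at}$.

Conversely, in Proposition 6(b) we have $\mathcal Au\lesssim(\sum_k(\Theta^*_{2^k}f)^2)^{1/2}$. Corollary 3 then gives
$$\|f\|_{\rm at}\lesssim\min(\|\mathcal G_\varphi f\|_p,\|S_\varphi f\|_p).$$
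Taking $\varphi=\nabla h$ and using Proposition 5 and Corollary 3, we get
$$\|f\|_{\rm at}\lesssim\|\mathcal G_{\nabla h}f\|_p\lesssim\|\mathcal N_hf\|_p\lesssim\|\mathcal N_\phi^+f\|_p\le\|\mathcal N_\phi f\|_p.$$
The crude bounds of §2 were used only for finiteness and convergence, so the constants do not depend on $\pi$. ∎

Every atomic series with $\ell^p$ coefficients converges in $\mathcal E$, so $H^p(X)$ is complete. For $p=1$, atoms have $L^1$ norm at most $1$, and the series converges in $L^1$.

## 7. Proof of Theorem B

Here $V_1=\mathbb R^m\times0$, $V_2=0\times\mathbb R^m$, and $V_3$ is the diagonal. Each is identified with $\mathbb R^m$, and each pair gives product coordinates on $\mathbb R^{2m}$. The five types of dyadic rectangles $I\times J$ in [FLLWW] are:

- all those in $V_1\oplus V_2$;
- those in $V_1\oplus V_3$ with $\ell(I)\le\ell(J)$, and those with $\ell(I)>\ell(J)$;
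- the same two classes in $V_3\oplus V_2$.

For a rectangle $R$ in $V_i\oplus V_j$, define $k(R)\in\mathbb Z^3$ so that $2^{k_i}$ and $2^{k_j}$ are its side lengths and the remaining entry is $\min(k_i,k_j)$. Let $R^*$ be a fixed, sufficiently large dilate of $R$.

A *twisted atom* is an $L^2$-convergent sum $a=\sum_RL^Mb_R$ over the maximal rectangles of one type in an open set $\Omega$. We require $\operatorname{supp}b_R\subset R^*$, $\|a\|_2^2\le|\Omega|^{1-2/p}$, and
$$\sum_R\|2^{-2\ell\cdot k(R)}L^{M-\ell}b_R\|_2^2\le|\Omega|^{1-2/p}\qquad(0\le\ell\le M).\tag{7.1}$$
For $p=1$, and up to constants, (7.1) implies the conditions of [FLLWW]. Those conditions in turn imply (7.1) for $\ell_j\in\{0,M_j\}$. We construct atoms satisfying all of (7.1), and we estimate atoms using only $\ell_j\in\{0,M_j\}$. So the proof covers their definition.

**Decomposition.** Return to the proof of Proposition 6. For each $k$, choose two indices with the largest entries. Tile $\mathbb R^{2m}$ by the dyadic rectangles with those two side lengths, in the corresponding coordinates. These tiles all have one type. If $c_0$ is small enough, every tile meeting $E_{i,k}$ lies in $\Omega_i$.

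Assign each such tile to one maximal rectangle $R\subset\Omega_i$ of the same type that contains it. Then $k\le k(R)$ coordinatewise. Let $u_{k,R}$ be the restriction of $u_k^i$ to the tiles assigned to $R$, and put
$$b_R=c_i^{-1}\sum_k2^{2M\cdot k}\beta_ku_{k,R}.$$
This function is supported in $3\overline R$. By (6.1) and $k\le k(R)$,
$$\|2^{-2\ell\cdot k(R)}L^{M-\ell}b_R\|_2^2\lesssim c_i^{-2}\sum_k\|u_{k,R}\|_2^2.$$
Together with (6.3), this gives (7.1) up to a constant. The same two inequalities give the $L^2$ convergence and the size of $\sum_RL^Mb_R$. So each $a_i$ is a bounded multiple of a sum of five twisted atoms.

**Embedding of maximal rectangles.** We claim that there are numbers $\gamma_R\ge1$ such that, for all $C,\varepsilon>0$,
$$\Big|\bigcup_RC\gamma_RR\Big|\lesssim_C|\Omega|,\qquad\sum_R|R|\gamma_R^{-\varepsilon}\lesssim_\varepsilon|\Omega|.\tag{7.2}$$
Let $\widetilde\Omega$ be the set where the strong maximal function of $1_\Omega$ exceeds $\frac12$. For $I\times J\subset\Omega$, let $\widehat I\supset I$ be the largest dyadic cube with $\widehat I\times J\subset\widetilde\Omega$. Journé's lemma [Jo, Pi] states that
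$$\sum|I\times J|\,\big(\ell(I)/\ell(\widehat I)\big)^\varepsilon\lesssim_\varepsilon|\Omega|,$$
where the sum runs over the rectangles that are maximal in the second variable.

Suppose first that $R=I\times J$ is maximal among all dyadic rectangles in $\Omega$ in its coordinates. Following R. Fefferman, take the largest $\widehat J\supset J$ with $\widehat I\times\widehat J\subset\widetilde{\widetilde\Omega}$. Put
$$\gamma_R=\min\big(\ell(\widehat I)/\ell(I),\ \ell(\widehat J)/\ell(J)\big).$$
Rectangles with the same $\widehat I\times J$ are disjoint. So Journé's lemma for $\Omega$, and for $\widetilde\Omega$ with the variables exchanged, gives the second bound in (7.2) for these $R$.

A rectangle that is maximal only within its type has $\ell(I)=\ell(J)$ or $\ell(I)=2\ell(J)$, according to the type. Such rectangles have one shape and are not nested, so they are disjoint. For them put $\gamma_R=1$. The first bound in (7.2) follows from the strong maximal theorem.

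**Estimate for twisted atoms.** Reduce to compactly supported kernels as in §3. Let $d_R=\max_A\|D_{k(R)}^Ab_R\|_2$, so that $\sum d_R^2\lesssim|\Omega|^{1-2/p}$.

The function $L^Mb_R$ is $Cd_R|R|^{1/p-1/2}$ times a $(p,M)$-atom on a dilate of $R$, with the single scale $k(R)$. Its piece $F_\nu$ is supported in $C2^{|\nu|}R$. By (3.2), for some $\varepsilon>0$,
$$\int_{(C\gamma_RR)^c}\big(T(L^Mb_R)\big)^p\lesssim\gamma_R^{-\varepsilon}|R|^{1-p/2}d_R^p.$$
By Hölder's inequality and (7.2), the sum over $R$ is $\lesssim1$. On $\bigcup_R C\gamma_RR$, Hölder's inequality and the $L^2$ boundedness of $T$ give $\int(Ta)^p\lesssim|\Omega|^{1-p/2}\|a\|_2^p\le1$. Hence $\|Ta\|_p\lesssim1$.

**Sharpness.** By symmetry, suppose $2M_1\le m(1/p-1)$. Take $b\in C_c^\infty$ with $\int b\ne0$. A small multiple of $a=L^Mb$ is an atom in both senses, for a suitable $\Omega$.

Suppose $\mathcal N_h^+a\in L^p$. Letting $t_2,t_3\to0$ shows that $a(\cdot,x_2)\in H^p(\mathbb R^m)$ for almost every $x_2$. A test function in $H^p(\mathbb R^m)$ has vanishing moments of all orders at most $m(1/p-1)$. So for each $\xi_2$ we have $\widehat a(\xi)=o(|\xi_1|^{2M_1})$ as $\xi_1\to0$. For small $\xi_2\ne0$ this contradicts
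$$\widehat a(\xi)=|\xi_1|^{2M_1}|\xi_2|^{2M_2}|\xi_1+\xi_2|^{2M_3}\,\widehat b(\xi).\qquad∎$$

## 8. Proof of Theorem C

Write $\pi_*F(\pi g)=\int_{\ker\pi}F(zg)\,dz$, normalized so that $\int_X\pi_*F=\int_GF$. This map commutes with convolution, so $\mathcal N_h^+\pi_*F\le\pi_*\mathcal N_h^+F$ almost everywhere. Hence $\pi_*:H^1(G)\to H^1(X)$ is bounded.

**A slowly varying lift.** Let $w=w_t$ with $t=(R,\dots,R)$ and $R$ large. The function $W_0=1/w$ is integrable and satisfies $W_0(gv)\le w(v)W_0(g)$. Its push-forward satisfies the same inequality, so it is finite and positive everywhere. Put $W=W_0/((\pi_*W_0)\circ\pi)$. Then
$$\pi_*W=1,\qquad w(v)^{-2}\le W(gv)/W(g)\le w(v)^2.\tag{8.1}$$
Also $W$ is bounded, since $W(g)\lesssim\int_{gB_0}W\le|\pi B_0|$.

Let $f\in H^p(X)$, and let $u$ be a finite part of the sequence $(f*\Theta_{2^k})$. Each $u_k$ lies in $L^p\cap L^\infty$. Put
$$U_k=W^{1/p}\cdot(u_k\circ\pi)\in L^2(G),\qquad F=\sum_k\Psi_kU_k,\qquad f'=\sum_k\Psi_ku_k.$$
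For large $R$, (8.1) gives $\mathcal AU\le2W^{1/p}\cdot(\mathcal Au)\circ\pi$. Proposition 6(a) on $G$ then gives
$$\|F\|_{H^p(G)}\lesssim\|\mathcal Au\|_{L^p(X)}.\tag{8.2}$$

**(a)** For $p=1$ we have $\pi_*F=f'$. Lift each piece in (6.4) in this way and add the lifts. The sum converges in $H^1(G)$, has norm $\lesssim\|f\|_{H^1(X)}$, and is mapped to $f$.

**(b)** For Schwartz $\zeta$, (8.1) gives
$$\big|U_k*\zeta-W^{1/p}\,(u_k*\zeta)\circ\pi\big|\le W^{1/p}\|u_k\|_\infty\int(w^{2/p}-1)|\zeta|.$$
The last integral tends to $0$ as $R\to\infty$.

Let $C_\eta$ be the norm of convolution with $\eta$ on $H^p(G)$, and let $\mathcal T$ be a finite set of scales. Using $\pi_*W=1$ and (8.2), we get
$$\int_X\Big(\max_{t\in\mathcal T}|f'*\eta*h_t|-o(1)\Big)_+^p\le\|\mathcal N_h^+(F*\eta)\|_{L^p(G)}^p\lesssim C_\eta^p\|f\|_{H^p(X)}^p.$$
Let $R\to\infty$, then let $f'\to f$, and finally let $\mathcal T$ increase to a dense set. Fatou's lemma finishes the proof. ∎

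## 9. Proof of Theorem D

Let $J$ be a spanning subfamily. Letting $t_j\to0$ for $j\notin J$ in $\mathcal N_h^+$ shows that $\|f\|_{H_J^p}\lesssim\|f\|_{H^p}$.

For the converse, let $P_j$ be the orthogonal projection onto $V_j$, and put $u_k=f*\Theta_{2^k}$. On the spectrum of $u_k$ we have $|P_j\xi|\approx2^{-k_j}$ for all $j$.

Fix $k$ with $u_k\ne0$, and list the indices in order of decreasing $k_j$. Keep $j$ if $V_j$ is not contained in the sum of the spaces already kept. The kept indices form an irredundant family $J=J(k)$.

Let $j\notin J$. Then $V_j$ lies in the sum of the earlier kept spaces $V_i$, all of which have $k_i\ge k_j$. This has two consequences.

1. We have $|P_j\xi|\lesssim\max_i|P_i\xi|$ over those $i$. Hence $0\le k_i-k_j\le C$ for the last of them. So the map $k\mapsto(J,k|_J)$ has fibres of bounded size.
2. Each $v\in V_j$ is a sum of vectors $v_i\in V_i$, $i\in J$, with $2^{-k_i}|v_i|\lesssim2^{-k_j}|v|$.

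Let $\Theta^J$ be the tensor formed by the factors of $\Theta$ with indices in $J$. The function $u_k$ is obtained from $f*\Theta^J_{2^{k|_J}}$ by convolving along each $V_j$, $j\notin J$, with a Schwartz function at scale $2^{k_j}$. By the second consequence,
$$\sup_{g\in B_k}|u_k(xg)|\lesssim(\Theta^J)^*_{2^{k|_J}}f(x).$$
By the first,
$$\mathcal Au\lesssim\sum_J\Big(\sum_{l\in\mathbb Z^J}\big((\Theta^J)^*_{2^l}f\big)^2\Big)^{1/2}.$$
Proposition 6(b), and Corollary 3 for each $J$, give $\|f\|_{H^p}\lesssim\sum_J\|f\|_{H_J^p}$.

In the twisted model, suppose $k_a\ge k_b\ge k_c$. Then $J(k)=\{a,b\}$ and $k_b-k_c\le C$. So the bounded-fibre property and the second consequence also hold with $\{a,c\}$ in place of $\{a,b\}$. One of these two pairs contains the index $1$. Always choosing such a pair leaves only $\{1,2\}$ and $\{1,3\}$. ∎
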